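\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,esint,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Harmonic functions and nonnegative scalar curvature]{Yau's dimension comparison on conformally flat manifolds with nonnegative scalar curvature}
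\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h_d(M)$ be the dimension of the space of harmonic functions of growth order at most $d$ on $M$. Cai and Lai proved Yau's inequality $h_d(M)\le h_d(\R^n)$ for locally conformally flat manifolds with nonnegative Ricci curvature, the main case being that of complete conformal metrics on $\R^n$. We show that for these metrics nonnegative \emph{scalar} curvature implies the inequality for all integers $d$ if and only if $n\le4$. In dimension three we treat all real $d$, determine the equality case at positive integers, and prove the sharp bound $h_d(M)\le k\,h_d(\R^3)$ for every complete locally conformally flat manifold with nonnegative scalar curvature, finite topology and $k\geq 1$ ends.
\end{abstract}
\maketitle

\section{Introduction}

For a connected complete Riemannian manifold $(M^n,g)$ and a real number $d\ge0$, put
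\[
\HH_d(M)=\{h:\Delta_gh=0,\ |h(x)|\le C(1+r(x))^d\},\qquad h_d(M)=\dim\HH_d(M),
\]
where $r$ is the distance to a fixed point. On $\R^n$ this is the space of harmonic polynomials of degree at most $d$. In particular, $h_d(\R^3)=(\lfloor d\rfloor+1)^2$. Yau \cite{Y} asked whether $\Ric\ge0$ forces $h_d(M)$ to be finite, and whether it even forces
\begin{equation}\label{eq:yau}
h_d(M^n)\le h_d(\R^n).
\end{equation}

Finiteness is a theorem of Colding and Minicozzi \cite{CM}. Li and Tam proved \eqref{eq:yau} for $d=1$ \cite{LT1} and for surfaces \cite{LT2}. By Cheeger--Colding--Minicozzi \cite{CCM}, equality for $d=1$ characterizes $\R^n$. Without further hypotheses, however, \eqref{eq:yau} is false. Donnelly \cite{D} disproved it for noninteger $d$, and two recent preprints \cite{O1,O2} give counterexamples for integer $d$, already on $\R^3$.

On the positive side, Lin--Wang--Xu \cite{LWX} obtained \eqref{eq:yau} for integer $d$ on three-manifolds with nonnegative sectional curvature and Euclidean volume growth. The work closest to ours is that of Cai and Lai \cite{CL}. They proved \eqref{eq:yau}, with rigidity at positive integers, for all locally conformally flat manifolds with $\Ric\ge0$. These manifolds are classified, and the only case that is not elementary is that of a conformal metric on $\R^n$. There the Ricci condition makes the conformal factor asymptotically radial, by a theorem of Ma \cite{M}, and this symmetry underlies their proof.

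We ask whether the Ricci condition can be replaced by its trace. Write
\[
g=u^{\frac4{n-2}}g_0,\qquad u>0,\quad n\ge3,
\]
where $g_0$ is the Euclidean metric. All metrics are smooth. The condition $\Scal_g\ge0$ says only that $u$ is superharmonic, so neither volume comparison nor asymptotic symmetry is available. The answer depends on the dimension.

\begin{theoremx}\label{thm:A}
Let $g=u^{4/(n-2)}g_0$ be a complete metric on $\R^n$ with $\Scal_g\ge0$.
\begin{enumerate}
\item If $n=3$, then $h_d(\R^3,g)\le h_d(\R^3)$ for every real $d\ge0$. More precisely, for $d>0$,
\[
h_d(\R^3,g)=(\lfloor d\rfloor+1)^2\ \text{ if }\inf u>0,
\qquad
h_d(\R^3,g)\le\lceil d\rceil^2\ \text{ if }\inf u=0.
\]
Thus equality holds at an integer $d\ge1$ if and only if $\inf u>0$.
\item If $n=4$, then $h_d(\R^4,g)\le h_d(\R^4)$ for every integer $d\ge0$.
\end{enumerate}
\end{theoremx}

When $n=3$, equality at one positive integer therefore gives $h_1=4$. If moreover $\Ric\ge0$, the metric is flat by \cite{CCM}, which recovers the rigidity of \cite{CL} for these metrics.

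In higher dimensions the comparison fails in every degree.

\begin{theoremx}\label{thm:B}
Let $n\ge5$.
\begin{enumerate}
\item There is a complete conformal metric $g$ on $\R^n$ with $\Scal_g>0$ and $h_0(\R^n,g)=\infty$.
\item For every $d>0$ and every integer $N\geq 1$, there is a complete conformal metric $g$ on $\R^n$ with $\Scal_g\ge0$ and $h_d(\R^n,g)>N$ which is bi-Lipschitz equivalent to Euclidean space and has quadratic curvature decay.
\end{enumerate}
\end{theoremx}

The hypotheses of Theorem~\ref{thm:A} are needed only near infinity. We say that $M$ has \emph{$k$ conformally Euclidean ends}, $k\ge1$, if it is obtained by attaching to a compact domain $k$ disjoint ends, each conformal to $\{x\in\R^n:|x|\ge1\}/\Gamma_i$ for a finite group $\Gamma_i\subset O(n)$ acting freely.

\begin{theoremx}\label{thm:C}
Let $(M^n,g)$ be complete, with $k$ conformally Euclidean ends, and let $\Scal_g\ge0$ outside a compact set. Then
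\[
h_d(M)\le k\,h_d(\R^n)
\]
for every real $d\ge0$ if $n=3$, and for every integer $d\ge0$ if $n=4$.
\end{theoremx}

In dimension three this leads to a statement with no assumption on the conformal type of the ends.

\begin{theoremx}\label{thm:D}
Let $(M^3,g)$ be a complete noncompact locally conformally flat manifold with $\Scal_g\ge0$. Suppose that $M$ is diffeomorphic to the interior of a compact manifold and has $k$ ends. Then $h_d(M)\le k\,h_d(\R^3)$ for every real $d\ge0$.
\end{theoremx}

The factor $k$ is optimal (Remark~\ref{rem:sharp}). Theorem~\ref{thm:D} does not extend to dimension four. Indeed, $\mathbb H^2\times\Sp^2$ is scalar-flat, locally conformally flat and has one end, but $h_0=\infty$.

The upper bounds come from a comparison between vanishing order and growth order. This way of counting is modeled on Ni's theorem for holomorphic functions under nonnegative bisectional curvature \cite{N}.

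\begin{theorem}\label{thm:order}
Let $g$ be as in Theorem~\ref{thm:A}, let $0\not\equiv h\in\HH_d(\R^n,g)$, and let $p\in\R^n$.
\begin{enumerate}
\item If $n=3$, then $\ord_ph\le d$. The inequality is strict if $d>0$ and $\inf u=0$.
\item If $n=4$, then $\ord_ph\le\lceil d\rceil$.
\end{enumerate}
\end{theorem}

To prove it, we write $uh$ as a potential whose kernel is the Newtonian kernel minus a Taylor polynomial. This device was introduced by Sawyer \cite{S} for unique continuation; see also \cite{KS,GK}. There the potential is small in a suitable sense, whereas here nothing is small and exact constants matter. In dimension three, Sawyer's bound for the remainder holds with constant one, which yields a maximum principle. In dimension four that bound fails. We use instead that the symmetric part of the remainder is a kernel dominated by the Newtonian one, minus a positive semidefinite kernel.

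Two points remain open in dimension four. For noninteger $d$ we obtain only $h_d(\R^4,g)\le h_{\lceil d\rceil}(\R^4)$, and we do not determine the equality case.

Section~\ref{sec:harnack} contains a Harnack inequality, which converts intrinsic growth into Euclidean growth. Theorem~\ref{thm:order} is proved in Section~\ref{sec:order} and Theorem~\ref{thm:A} in Section~\ref{sec:dimension}. Section~\ref{sec:ends} is devoted to Theorems~\ref{thm:C} and~\ref{thm:D}, and Section~\ref{sec:examples} to Theorem~\ref{thm:B}.

\section{Comparison of intrinsic and Euclidean growth}\label{sec:harnack}

Balls $B_R$ and the operators $\nabla$, $\dv$, $\Delta$ are Euclidean. Put
\[
G(x,y)=|x-y|^{2-n},\qquad \kappa_n=(n-2)|\Sp^{n-1}|,\qquad
\dd\mu=-\kappa_n^{-1}\Delta u\dd x .
\]
Then $\Scal_g\ge0$ is equivalent to $\mu\ge0$. Since $\Delta_gf$ is a positive multiple of
\begin{equation}\label{eq:conj}
\dv(u^2\nabla f)=u\bigl(\Delta(uf)-f\Delta u\bigr),
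\end{equation}
a function $f$ is $g$-harmonic exactly when $-\Delta(uf)=\kappa_nf\mu$. It is $g$-subharmonic exactly when $-\Delta(uf)\le\kappa_nf\mu$. Until Section~\ref{sec:examples} we assume $n\in\{3,4\}$.

\subsection{A Harnack inequality on Euclidean balls}

Every smooth positive superharmonic function $v$ on $B_2$ satisfies
\begin{equation}\label{eq:weak}
\int_{B_{3/2}}(v-\Delta v)\dd x\le C(n)\inf_{B_{3/2}}v .
\end{equation}
This follows from the classical weak Harnack inequality on $B_{7/4}$ by testing $\Delta v$ against a cutoff function.

\begin{proposition}\label{prop:harnack}
Let $u>0$ be smooth and superharmonic on $B_2$, and let $h>0$ be $g$-harmonic on $B_2$. Then $\sup_{B_{1/4}}h\le C\inf_{B_{1/4}}h$, with an absolute constant $C$.
\end{proposition}

For $n=3$ the weight $u^2$ falls within the theory of Fabes--Kenig--Serapioni \cite{FKS}. For $n=4$ its integral is not even bounded in terms of $\inf u$. We treat both cases by running Moser's iteration for the measure $\dd\nu=\dd\mu+u\dd x$.

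\begin{proof}
Normalize $\inf_{B_{3/2}}u=\inf_{B_{3/2}}uh=1$. Applying \eqref{eq:weak} to $u$ and to $uh$ gives
\begin{equation}\label{eq:mass}
\int_{B_{3/2}}(1+h)\dd\nu\le C .
\end{equation}
Let $\varphi_\delta=|B_\delta|^{-1}\mathbf 1_{B_\delta}$ and $J_\delta=|\cdot|^{2-n}-\varphi_\delta*|\cdot|^{2-n}$. The kernel $J_\delta$ is radial, vanishes outside $B_\delta$, and satisfies $0\le J_\delta(x)\le|x|^{2-n}$. For smooth $v$ we have $v=\varphi_\delta*v-\kappa_n^{-1}J_\delta*\Delta v$. Hence, for $g$-subharmonic $f$,
\begin{equation}\label{eq:local}
u=\varphi_\delta*u+J_\delta*\mu,\qquad
uf\le\varphi_\delta*(uf)+J_\delta*(f\mu),
\end{equation}
with equality when $f$ is $g$-harmonic. In double integrals, unprimed functions are evaluated at $x$ and primed ones at $y$.

{\bf Step 1:} We show that every smooth $g$-subharmonic $f>0$ satisfies
\begin{equation}\label{eq:sup}
\sup_{B_{1/4}}f\le C\int_{B_{1/2}}f\dd\nu .
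\end{equation}
Let $0<t<t+3\delta\le1$ and $I=\int_{B_{t+3\delta}}f\dd\nu$. On $B_{t+2\delta}$ we have $\varphi_\delta*u\ge1$, so \eqref{eq:local} gives
\[
f(x)+\int J_\delta(x-y)\bigl(f(x)-f(y)\bigr)\dd\mu(y)\le C\delta^{-n}I .
\]
Take a $\delta^{-1}$-Lipschitz function $0\le\chi\le1$ that equals $1$ on $B_{t+\delta}$ and vanishes outside $B_{t+2\delta}$. Multiply by $\chi^2f$, integrate against $\mu$, and symmetrize in $x$ and $y$. Because
\[
\chi^2f(f-f')+\chi'^2f'(f'-f)=(\chi f-\chi'f')^2-(\chi-\chi')^2ff',
\]
we obtain
\[
\int\chi^2f^2\dd\mu\le C\delta^{-n}I^2+\frac12\iint J_\delta(x-y)(\chi-\chi')^2ff'\dd\mu\dd\mu' .
\]
The last integrand vanishes unless $x,y\in B_{t+3\delta}$ and $|x-y|\le\delta$. Since $n\le4$, for such points
\begin{equation}\label{eq:bounded}
J_\delta(x-y)(\chi-\chi')^2\le\delta^{-2}|x-y|^{4-n}\le\delta^{2-n}.
\end{equation}
Thus $\int_{B_{t+\delta}}f^2\dd\mu\le C\delta^{-n}I^2$.

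Next, $(J_\delta*(f\mu))^2\le u\,J_\delta*(f^2\mu)$ by the Cauchy--Schwarz inequality. Squaring \eqref{eq:local} and dividing by $u\ge1$, we get
\[
uf^2\le C\delta^{-2n}I^2+2J_\delta*(f^2\mu)\qquad\text{on }B_t .
\]
Integrating over $B_t$ and adding the previous estimate yields
\[
\int_{B_t}f^2\dd\nu\le C\delta^{-2n}\Bigl(\int_{B_{t+3\delta}}f\dd\nu\Bigr)^2 .
\]
Apply this to the subharmonic functions $f^{2^j}$, with the radii $t_j=(1+2^{-j})/4$. Then
\[
\|f\|_{L^{2^{j+1}}(B_{t_{j+1}},\nu)}\le(C4^{nj})^{2^{-j-1}}\|f\|_{L^{2^j}(B_{t_j},\nu)} .
\]
The product of these constants converges and $\nu$ has full support, so \eqref{eq:sup} follows.

{\bf Step 2:} We show that $\int_{B_{1/2}}h^{-1}\dd\nu\le C$. Take $\delta=1/4$, and choose $\chi$ as above with $t=1/2$. On $B_1$ we have $\varphi_\delta*(uh)\ge1$ and $\varphi_\delta*u\le C$. The equality case of \eqref{eq:local}, divided by $h$, gives
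\[
\frac1{h(x)}\le C+\int J_\delta(x-y)\Bigl(1-\frac{h(y)}{h(x)}\Bigr)\dd\mu(y).
\]
Multiply by $\chi^2$, integrate against $\mu$, and symmetrize. We have
\[
\chi^2(1-h'/h)+\chi'^2(1-h/h')\le(\chi-\chi')^2,
\]
so \eqref{eq:mass} and \eqref{eq:bounded} imply $\int_{B_{3/4}}h^{-1}\dd\mu\le C$. Moreover, on $B_{1/2}$,
\[
u^2\le C+2\bigl(J_\delta*(h\mu)\bigr)\bigl(J_\delta*(h^{-1}\mu)\bigr)
\le uh\bigl(C+2J_\delta*(h^{-1}\mu)\bigr).
\]
Dividing by $uh$ and integrating gives $\int_{B_{1/2}}uh^{-1}\dd x\le C$, which completes the step.

Both $h$ and $h^{-1}$ are $g$-subharmonic. By \eqref{eq:sup}, \eqref{eq:mass} and Step~2, both are at most $C$ on $B_{1/4}$.
\end{proof}

The hypotheses are invariant under translations and dilations, so the proposition applies on every ball. In particular, positive harmonic functions are constant in the setting of Theorem~\ref{thm:A}.

\begin{corollary}\label{cor:mean}
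Let $u>0$ be smooth and superharmonic, and $h$ be $g$-harmonic, near $\overline{B_R(z)}$. For every $p>0$,
\[
\sup_{B_{R/2}(z)}|h|^p\le C(p)\fint_{B_R(z)}|h|^p\dd x .
\]
\end{corollary}

\begin{proof}
Assume $B_R(z)=B_1$ and $h\not\equiv0$. Let $x_0$ maximize $(1-|x|)^n|h(x)|^p$ on $\overline{B_1}$, and put $s=(1-|x_0|)/2$. Then $|h|\le2^{n/p}|h(x_0)|$ on $B_s(x_0)$. By Proposition~\ref{prop:harnack}, the oscillation of $h$ on a ball drops by a fixed factor when the radius is divided by $8$. Hence $|h|\ge|h(x_0)|/2$ on $B_{\varepsilon s}(x_0)$, where $\varepsilon=\varepsilon(p)>0$. This gives $s^n|h(x_0)|^p\le C(p)\int_{B_1}|h|^p$, and the choice of $x_0$ finishes the proof.
\end{proof}

\subsection{The distance function on average}

From here to the end of Section~\ref{sec:dimension}, $g$ is as in Theorem~\ref{thm:A}. The Riesz representation of $u$ is
\begin{equation}\label{eq:riesz}
u(x)=c+\int G(x,y)\dd\mu(y),\qquad c=\inf u .
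\end{equation}
In particular, $\int|y|^{2-n}\dd\mu\le u(0)<\infty$. The mean of $u$ over $\partial B_t$ is
\[
\bar u(t)=c+\int\max(t,|y|)^{2-n}\dd\mu(y),
\]
which decreases to $c$ as $t\to\infty$.

The distance $r(x)=d_g(0,x)$ can be very large at points where $\mu$ concentrates. By Corollary~\ref{cor:mean}, only its average matters.

\begin{proposition}\label{prop:growth}
If $h\in\HH_d(\R^n,g)$, then $h(x)=O(|x|^d)$ as $x\to\infty$. If $c=0$ and $d>0$, then $h(x)=o(|x|^d)$.
\end{proposition}

\begin{proof}
We may assume $d>0$. Put $q=2/(n-2)\ge1$. Since
\[
\fint_{B_t}G(x,y)^q\dd x=\fint_{B_t}|x-y|^{-2}\dd x\le C\max(t,|y|)^{-2},
\]
Minkowski's inequality and \eqref{eq:riesz} give $\fint_{B_t}u^q\le C\bar u(t)^q$. Therefore
\[
\int_{t/2}^t\Bigl(\fint_{\partial B_s}u^q\Bigr)\dd s\le Ct\,\bar u(t)^q\le C\int_{t/2}^t\bar u(s)^q\dd s .
\]
Bounding $r(x)$ by the length of the radial segment and summing over dyadic $t$, we obtain
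\[
\fint_{B_R}r(x)\dd x\le\int_0^R\Bigl(\fint_{\partial B_s}u^q\Bigr)\dd s\le C\int_0^R\bar u(s)^q\dd s .
\]
The right side is $O(R)$, and it is $o(R)$ when $c=0$. Now use Corollary~\ref{cor:mean} with $p=1/d$.
\end{proof}

\section{The vanishing order}\label{sec:order}

\subsection{The Taylor remainder of the Newtonian kernel}

For distinct nonzero points $x,y$, let $\theta$ be the angle between them, and put
\[
\xi=\cos\theta,\qquad s=\frac{|x|}{|y|},\qquad W=\sqrt{1-2s\xi+s^2}=\frac{|x-y|}{|y|}.
\]
For $s<1$ we have $G(x,y)=|y|^{2-n}\sum_{j\ge0}C_j(\xi)s^j$. Here $C_j$ is the Legendre polynomial $P_j$ if $n=3$, and the Chebyshev polynomial $U_j(\xi)=\sin((j+1)\theta)/\sin\theta$ if $n=4$. The $j$-th term is a harmonic polynomial of degree $j$ in $x$. For an integer $m\ge1$ and all $s$, define
\[
K_m(x,y)=G(x,y)-|y|^{2-n}\sum_{j=0}^{m-1}C_j(\xi)s^j .
\]

Inequality \eqref{eq:K3} below is due to Sawyer \cite{S} up to an absolute constant. We give a proof because we need that constant to be one.

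\begin{lemma}\label{lem:kernel}
If $n=3$, then
\begin{equation}\label{eq:K3}
|K_m(x,y)|\le s^mG(x,y).
\end{equation}
If $n=4$, then
\begin{equation}\label{eq:K4}
s^{-m}K_m(x,y)=G(x,y)\cos m\theta-\frac{U_{m-1}(\xi)}{2|x||y|}\Bigl(1+(|x|^2-|y|^2)G(x,y)\Bigr).
\end{equation}
In both dimensions,
\begin{equation}\label{eq:Kboth}
s^{-m}|K_m(x,y)|\le G(x,y)+m\sqrt{G(x,y)G(0,y)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $n=3$. By continuity we may assume $|\xi|<1$. With $Q=\sum_{j<m}P_j(\xi)s^j$ we have $K_m=G\,(1-WQ)$. The recurrence $(j+1)P_{j+1}-(2j+1)\xi P_j+jP_{j-1}=0$ gives
\[
\frac{\partial}{\partial s}(1-WQ)=-\frac{(s-\xi)Q+W^2\partial_sQ}{W}
=ms^{m-1}\,\frac{P_m-sP_{m-1}}{W}.
\]
By Laplace's formula, with $z=\xi+i\sqrt{1-\xi^2}\cos\phi$,
\[
P_m-sP_{m-1}=\frac1\pi\int_0^\pi z^{m-1}(z-s)\dd\phi .
\]
Here $|z|\le1$ and $|z-s|\le W$, so $|\partial_s(1-WQ)|\le ms^{m-1}$. Since $1-WQ$ vanishes at $s=0$, this proves \eqref{eq:K3}, and with it \eqref{eq:Kboth}.

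Let $n=4$. The recurrence $U_{j+1}-2\xi U_j+U_{j-1}=0$ gives
\[
W^2\sum_{j<m}U_js^j=1-s^m(U_m-sU_{m-1}).
\]
As $U_m=\cos m\theta+\xi U_{m-1}$, it follows that
\[
s^{-m}K_m=G\,\bigl(\cos m\theta+(\xi-s)U_{m-1}\bigr).
\]
The bounds $|\xi-s|\le W$ and $|U_{m-1}|\le m$ imply \eqref{eq:Kboth}. The identity $2|x||y|(\xi-s)=|y|^2-|x|^2-|x-y|^2$ implies \eqref{eq:K4}.
\end{proof}

For a bounded Borel function $f$, set
\[
\mathcal K_mf(x)=\int K_m(x,y)\,|y|^mf(y)\dd\mu(y),\qquad \mathcal K_mf(0)=0 .
\]
By \eqref{eq:riesz} and \eqref{eq:Kboth}, the integral converges absolutely and
\[
|\mathcal K_mf(x)|\le C_m|x|^m\bigl(u(x)+u(0)\bigr)\sup|f| .
\]
On a ball $B_R$, the contribution of $|y|>2R$ is harmonic. The contribution of $|y|\le2R$ is the Newtonian potential of a bounded density minus a harmonic polynomial. Hence $\mathcal K_mf$ is continuous and
\begin{equation}\label{eq:Keq}
-\Delta\mathcal K_mf=\kappa_n|x|^mf\mu
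\end{equation}
in the sense of distributions.

\begin{lemma}\label{lem:rep}
Let $h$ be $g$-harmonic on $\R^n$. Suppose that $f=h/|x|^m$ is bounded on $\R^n\setminus\{0\}$ and tends to $0$ at infinity. Then $uh=\mathcal K_mf$.
\end{lemma}

\begin{proof}
By \eqref{eq:conj} and \eqref{eq:Keq}, the function $P=uh-\mathcal K_mf$ is harmonic on $\R^n$. It is $O(|x|^m)$ at the origin. The mean of the right side of \eqref{eq:Kboth} over $x\in\partial B_R$ is at most $(m+1)(|y|\max(R,|y|))^{(2-n)/2}$. Thus
\[
R^{-m}\fint_{\partial B_R}|P|\le u(0)\sup_{\partial B_R}|f|
+(m+1)\sup|f|\int\bigl(|y|\max(R,|y|)\bigr)^{\frac{2-n}2}\dd\mu(y).
\]
This tends to $0$ as $R\to\infty$, by dominated convergence. So $P$ is a polynomial of degree less than $m$ that vanishes to order $m$, and therefore $P=0$.
\end{proof}

\subsection{Dimension three}

\begin{proposition}\label{prop:three}
Let $n=3$, and let $h$ be $g$-harmonic on $\R^3$. If $h=O(|x|^m)$ at $0$ and $h=o(|x|^m)$ at infinity, then $h\equiv0$.
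\end{proposition}

\begin{proof}
Put $f=h/|x|^m$ and suppose that $F=\sup|f|>0$. Choose $R$ with $|f|\le F/2$ outside $B_R$. Lemma~\ref{lem:rep} and \eqref{eq:K3} give $u|f|\le\int G|f|\dd\mu$. In view of \eqref{eq:riesz}, this means that
\begin{equation}\label{eq:max}
u(x)\bigl(F-|f(x)|\bigr)\ge cF+\int G(x,y)\bigl(F-|f(y)|\bigr)\dd\mu(y).
\end{equation}
Either $c>0$ or $\mu$ has unbounded support. Otherwise $u=O(|x|^{-1})$, and rays would have finite length, contrary to completeness. In both cases the right side of \eqref{eq:max} has a positive lower bound on $B_R$. Hence $\sup_{B_R\setminus\{0\}}|f|<F$, a contradiction.
\end{proof}

\subsection{Dimension four}

\begin{proposition}\label{prop:four}
Let $n=4$, and let $h$ be $g$-harmonic on $\R^4$. If $h=O(|x|^m)$ at $0$ and $h=O(|x|^{m-1})$ at infinity, then $h\equiv0$.
\end{proposition}

\begin{proof}
Put $f=h/|x|^m$, so that $|f(x)|\le C/(1+|x|)$. Since $\int|x|^{-2}\dd\mu<\infty$, the function
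\[
a(x,y)=\frac{f(x)f(y)}{|x||y|}
\]
belongs to $L^1(\mu\times\mu)$. Write $U=U_{m-1}(\cos\theta)$. By the addition theorem, $U$ is a positive multiple of $\sum_iY_i(x/|x|)Y_i(y/|y|)$, where the $Y_i$ form an orthonormal basis of the spherical harmonics of degree $m-1$ on $\Sp^3$. Hence
\begin{equation}\label{eq:pd}
\iint Ua\dd\mu\dd\mu'\ge0 .
\end{equation}

By Lemma~\ref{lem:rep}, \eqref{eq:riesz} and \eqref{eq:K4},
\[
cf(x)+\int G\,\bigl(f(x)-f(y)\cos m\theta\bigr)\dd\mu(y)
+\int\frac{Uf(y)}{2|x||y|}\Bigl(1+(|x|^2-|y|^2)G\Bigr)\dd\mu(y)=0 .
\]
Let $\chi(x)=\min\{1,(2-|x|/R)_+\}$. Multiply by $2\chi^2f$ and integrate against $\mu$. Each resulting double integral converges absolutely. Indeed, $\chi$ has compact support, $\mu$ has a locally bounded density, and $\bigl||x|^2-|y|^2\bigr|G\le(|x|+|y|)/|x-y|$. Symmetrizing, and omitting $\dd\mu\dd\mu'$ from the notation, we get
\begin{multline}\label{eq:energy}
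2c\int\chi^2f^2\dd\mu
+\iint G\,\bigl(\chi^2f^2+\chi'^2f'^2-2\chi\chi'ff'\cos m\theta\bigr)
+\iint\chi^2Ua\\
=\iint(\chi-\chi')^2G\,ff'\cos m\theta
-\frac12\iint(\chi^2-\chi'^2)(|x|^2-|y|^2)\,G\,Ua .
\end{multline}

For every $R$ we have $|\chi-\chi'|\le2|x-y|/\max(|x|,|y|)$. To check this, let $|x|\le|y|$. If $|y|\le2R$, use that $\chi$ is $R^{-1}$-Lipschitz. If $|y|>2R$, use $\chi(y)=0$ and $\chi(x)\le2-2|x|/|y|$.

Since $G=|x-y|^{-2}$, the two integrands on the right of \eqref{eq:energy} are therefore bounded by $4|a|$ and $8m|a|$. They tend to $0$ pointwise as $R\to\infty$, so the right side tends to $0$. The third term on the left tends to the integral in \eqref{eq:pd}. The first two terms have nonnegative integrands, so Fatou's lemma gives
\[
\iint G\,\bigl(1-|\cos m\theta|\bigr)(f^2+f'^2)
\le\iint G\,\bigl(f^2+f'^2-2ff'\cos m\theta\bigr)\le0 .
\]
The measure $\mu$ is absolutely continuous, so $|\cos m\theta|<1$ for $\mu\times\mu$-almost every pair. It follows that $f\mu=0$, and then $uh=\mathcal K_mf=0$.
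\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
After a translation, $p=0$. Put
\begin{equation}\label{eq:m}
m=\begin{cases}
\lceil d\rceil,&n=3,\ c=0\text{ and }d>0,\\
\lfloor d\rfloor+1,&n=3\text{ otherwise},\\
\lceil d\rceil+1,&n=4.
\end{cases}
\end{equation}
By Proposition~\ref{prop:growth}, at infinity $h=o(|x|^m)$ if $n=3$, and $h=O(|x|^{m-1})$ if $n=4$. Propositions~\ref{prop:three} and~\ref{prop:four} show that $\ord_0h\le m-1$, which is the assertion.
\end{proof}

\section{The dimension on $\R^n$}\label{sec:dimension}

We now prove Theorem~\ref{thm:A}. Let $\mathcal Y_\ell$ be the space of homogeneous harmonic polynomials of degree $\ell$ on $\R^n$.

\subsection{The upper bound}

Let $V_\ell\subset\HH_d(\R^n,g)$ consist of the functions vanishing to order at least $\ell$ at $0$. For $h\in V_\ell$, the equation $\Delta h=-2\nabla\ln u\cdot\nabla h$ shows that the Taylor term of degree $\ell$ is harmonic. Thus $V_\ell/V_{\ell+1}$ embeds in $\mathcal Y_\ell$. With $m$ as in \eqref{eq:m} we have $V_m=0$, and so
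\[
h_d(\R^n,g)\le\sum_{\ell=0}^{m-1}\dim\mathcal Y_\ell=h_{m-1}(\R^n).
\]
This gives all the upper bounds in Theorem~\ref{thm:A}.

\subsection{Construction of harmonic functions}

It remains to prove equality when $n=3$ and $c>0$. Fix any integer $m\ge1$ and $P\in\mathcal Y_m$. On bounded Borel functions on $\R^3\setminus\{0\}$, define
\[
\mathcal Tf=\frac{\mathcal K_mf}{|x|^mu},\qquad
\mathcal Gf=\frac1u\int G(\cdot,y)f(y)\dd\mu(y).
\]
Then $|\mathcal Tf|\le\mathcal G|f|$ by \eqref{eq:K3}, and $1-\mathcal G1=c/u$ by \eqref{eq:riesz}. The function $f_0=P/(|x|^mu)$ satisfies $|f_0|\le A(1-\mathcal G1)$, where $A=c^{-1}\max_{\Sp^2}|P|$. Consequently,
\[
\sum_{j\ge0}|\mathcal T^jf_0|\le A\sum_{j\ge0}\bigl(\mathcal G^j1-\mathcal G^{j+1}1\bigr)\le A .
\]
By dominated convergence, $f=\sum_j\mathcal T^jf_0$ solves $f=f_0+\mathcal Tf$. Hence $h_P=|x|^mf$ satisfies
\[
uh_P=P+\mathcal K_mf .
\]
By \eqref{eq:Keq} and elliptic regularity, $h_P$ is smooth and $g$-harmonic. Since $|h_P|\le A|x|^m$ and $r(x)\ge c^2|x|$, it belongs to $\HH_m(\R^3,g)$.

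The map $P\mapsto h_P$ is linear, and the last display shows that it is injective. By Theorem~\ref{thm:order}, $h_P$ vanishes to order exactly $m$ at $0$ when $P\ne0$. So the spaces obtained for $m=1,\dots,\lfloor d\rfloor$ form a direct sum with the constants. Thus $h_d(\R^3,g)\ge h_d(\R^3)$, and Theorem~\ref{thm:A} is proved.\qed

\section{Manifolds with finitely many ends}\label{sec:ends}

Counting harmonic functions end by end goes back to Li--Tam \cite{LT2} and Sung--Tam--Wang \cite{STW}. Here we must also fill in each end while keeping it conformally flat with nonnegative scalar curvature. We start with a standard lemma, valid in every dimension.

\begin{lemma}\label{lem:poisson}
Let $(M,g)$ be connected, and let $q\in C_c^\infty(M)$ have integral zero. There is a bounded smooth function $w$ of finite Dirichlet energy such that
\begin{equation}\label{eq:poisson}
\int\langle\nabla w,\nabla\psi\rangle_g\dd V_g=-\int q\psi\dd V_g
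\end{equation}
for all $\psi\in H^1_{\rm loc}(M)$ of finite energy. In particular, $\Delta_gw=q$.
\end{lemma}

\begin{proof}
The functions of finite energy, modulo constants, form a Hilbert space. The right side of \eqref{eq:poisson} is a continuous functional on it, by the Poincar\'e inequality on a compact connected domain containing $\operatorname{supp}q$. This gives $w$, which is smooth by elliptic regularity. Testing with $(\pm w-\max_{\operatorname{supp}q}|w|)_+$ shows that $w$ is bounded.
\end{proof}

\subsection{Filling in an end}

Write $\Omega_R=\{|x|\ge R\}$. Let $g=u^{4/(n-2)}g_0$ be a complete metric on $\Omega_1$ with $\Delta u\le0$. For $f\in C^\infty(\partial\Omega_R)$, let $f_j$ be the $g$-harmonic function on $\{R\le|x|\le j\}$ that equals $f$ on $\partial B_R$ and $0$ on $\partial B_j$. By the maximum principle, the $f_j$ converge to a harmonic function $\mathcal Sf$ with $|\mathcal Sf|\le\max|f|$. The convergence is smooth on compact subsets of $\Omega_R$. We call $\Omega_R$ \emph{parabolic} if $\mathcal S1=1$.

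\begin{lemma}\label{lem:fill}
There are $R\ge1$ and a smooth positive superharmonic function $\tilde u$ on $\R^n$ such that, on $\Omega_R$, the ratio $\eta=\tilde u/u$ is $g$-harmonic and $1\le\eta\le C$. If $\Omega_R$ is parabolic, then $\eta=1$.
\end{lemma}

\begin{proof}
Let $\bar u(t)$ be the mean of $u$ over $\partial B_t$.

\emph{Case 1: $\bar u'(t_0)<0$ for some $t_0>1$.} Extend $u$ to a smooth function on $\R^n$. Choose $\zeta\in C_c^\infty(\R^n)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{t_0}$. Let $w$ be the solution of $\Delta w=\zeta\Delta u$ that tends to $0$ at infinity. Then $u-w$ is superharmonic on $\R^n$, and it is nonnegative by the minimum principle.

Since $-\int\zeta\Delta u\ge-\int_{B_{t_0}}\Delta u>0$, the function $w$ is positive and harmonic on some $\Omega_{R_1}$. Choose a smooth concave nondecreasing $\Theta$ with $\Theta(t)=t$ near $0$ and $\Theta$ constant for $t\ge\frac12\min_{\partial B_{R_1}}w$. Extended by this constant to $B_{R_1}$, the function $\Theta(w)$ is smooth, positive and superharmonic on $\R^n$. Thus $\tilde u=u-w+\Theta(w)$ has the same properties, and it equals $u$ near infinity.

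\emph{Case 2: $\bar u$ is nondecreasing.} Since $t^{n-1}\bar u'(t)$ is nonincreasing, $\bar u$ is bounded. For $t\geq 2$, applying \eqref{eq:weak} along chains of balls of radius comparable to $t$ shows that $\inf_{\partial B_t}u$ is at least a fixed multiple of the mean of $u$ over $B_{2t}\setminus B_t$. That mean is at least $\bar u(1)$, so $\inf u>0$.

On any $\Omega_R$, the functions $f_j$ that approximate $\mathcal S1$ have nonincreasing energies $\int u^2|\nabla f_j|^2\dd x$. By the Euclidean Sobolev inequality, $\mathcal S1\in L^{2n/(n-2)}(\Omega_R,\dd x)$. Corollary~\ref{cor:mean} then shows that $\mathcal S1\to0$ at infinity. In particular, no $\Omega_R$ is parabolic.

On $\Omega_1$ put $\eta=1+A\,\mathcal S1$, where $(1+A)\bar u(1)>\sup\bar u$. By \eqref{eq:conj}, $u\eta$ is superharmonic. Its mean over $\partial B_1$ exceeds the limit of its means at infinity, so Case~1 applies to $u\eta$ and provides $\tilde u$.
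\end{proof}

Let $\mathcal D_d(\Omega_R,g)$ be the space of harmonic functions on $\Omega_R$ that vanish on $\partial\Omega_R$ and have growth order at most $d$. The \emph{flux} of a harmonic function is the integral of its normal derivative over $\partial\Omega_R$.

\begin{lemma}\label{lem:end}
Let $d$ be as in Theorem~\ref{thm:C}, let $R$ be as in Lemma~\ref{lem:fill}, and put $N=h_d(\R^n)$. Then $\dim\mathcal D_d(\Omega_R,g)\le N$. If $\Omega_R$ is parabolic, the subspace of functions with zero flux has dimension at most $N-1$.
\end{lemma}

\begin{proof}
The metric $\tilde g=\tilde u^{4/(n-2)}g_0$ is complete and comparable to $g$ on $\Omega_R$. There $\Delta\tilde u/\tilde u=\Delta u/u$. By \eqref{eq:conj}, division by $\eta$ identifies $\mathcal D_d(\Omega_R,g)$ with $\mathcal D_d(\Omega_R,\tilde g)$. It therefore suffices to show that the zero-flux subspace for $\tilde g$ has dimension at most $N-1$.

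Take independent functions $f_1,\dots,f_l$ in this subspace and extend them smoothly to $\R^n$. Each $\Delta_{\tilde g}f_i$ has compact support and integral zero. Let $w_i$ be the corresponding solutions from Lemma~\ref{lem:poisson}. Then $f_i-w_i\in\HH_d(\R^n,\tilde g)$.

Suppose that a linear combination $f-w$ of these functions is constant. Then $f$ has finite energy, and \eqref{eq:poisson} with $\psi=f\mathbf 1_{\Omega_R}$ shows that its energy on $\Omega_R$ is zero. So $f=0$ on $\Omega_R$, and the combination is trivial. Hence $l+1\le h_d(\R^n,\tilde g)\le N$ by Theorem~\ref{thm:A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
After enlarging the compact part, we may take the ends to be $E_i=\Omega_{R_i}/\Gamma_i$, where $R_i$ is given by Lemma~\ref{lem:fill} for the lifted metric. The operator $\mathcal S$ descends to $E_i$, and the bounds of Lemma~\ref{lem:end} hold on $E_i$ by lifting. Define
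\[
T:\HH_d(M)\to\bigoplus_{i=1}^k\mathcal D_d(E_i),\qquad
Th=\bigl(h-\mathcal S(h|_{\partial E_i})\bigr)_{i=1}^k .
\]
If $Th=0$, then $|h|$ attains its maximum in the compact part, so $h$ is constant. If $T$ is injective, then $h_d(M)\le kN$.

Otherwise $T1=0$, so every end is parabolic. Let $f_j$ and $e_j$ be the approximations of $\mathcal Sf$ and of $\mathcal S1=1$ on $E_i$. Green's identity gives
\[
\int_{\partial E_i}\partial_{\mathbf n}f_j=\int_{\partial E_i}f\,\partial_{\mathbf n}e_j\longrightarrow0 ,
\]
so $\mathcal Sf$ has zero flux. By the divergence theorem on the compact part, the $k$ fluxes of $Th$ add up to zero. Lemma~\ref{lem:end} now bounds the rank of $T$ by $k(N-1)+(k-1)$. Adding the constants, we again get $h_d(M)\le kN$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $u=1+\sum_{i=1}^{k-1}|x-p_i|^{2-n}$ on $\R^n\setminus\{p_1,\dots,p_{k-1}\}$. The metric is complete and scalar-flat, and it has $k$ ends. If $v$ is a harmonic polynomial of degree at most $d$, or the Kelvin transform of one centered at some $p_i$, then $v/u\in\HH_d$. Thus the bound $k\,h_d(\R^n)$ is attained for all $k$ and $d$.
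\end{remark}

\subsection{Locally conformally flat three-manifolds}

We use two known results.
\begin{itemize}
\item If a three-manifold is complete and locally conformally flat with $\Scal\ge0$, then every conformal map from it to $\Sp^3$ is injective, and the boundary of the image has zero Newtonian capacity. This is the Liouville theorem of Schoen--Yau \cite{SY}, completed in \cite{LUY,ChL}.
\item If $\Lambda\subset\Sp^3$ is compact and $\Sp^3\setminus\Lambda$ carries a complete conformal metric with $\Scal\ge0$, then $\Lambda$ has Hausdorff dimension at most $1/2$ \cite[Theorem~1.3]{MQ}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The developing map identifies the universal cover of $M$ with a domain $\Omega=\Sp^3\setminus\Lambda$. By the results above, $\Lambda$ is polar and totally disconnected. In particular, removing it does not disconnect any domain. The deck group acts by M\"obius transformations.

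Let $E\cong\Sigma\times[0,\infty)$ be an end of $M$, where $\Sigma$ is a closed connected surface. Let $\tilde E\cong\tilde\Sigma\times[0,\infty)$ be a component of its preimage, with stabilizer $\Gamma_E$. For a compact connected set $Z\subset\tilde\Sigma$, the connected sets $Z\times[t,\infty)$ leave every compact subset of $\Omega$ as $t\to\infty$. Their closures therefore decrease to a continuum in $\Lambda$, that is, to a point $p$. Since $\tilde\Sigma$ is connected, $p$ does not depend on $Z$. Hence $\Gamma_E$ fixes $p$.

Place $p$ at infinity. Then $\Gamma_E$ acts on $\R^3$ by similarities. The lifted metric is $u^4g_0$, and $u$ extends across the polar set $\Lambda\cap\R^3$ to a positive superharmonic function on $\R^3$.

We claim that $\Gamma_E$ consists of Euclidean isometries. Otherwise some $\gamma\in\Gamma_E$ has ratio $\lambda>1$, and we take its fixed point as the origin. Let $\alpha$ be a path in $\tilde\Sigma$ from a point to its image under $\gamma$. The path $\alpha\times\{t\}$ joins some $x_t$ to $\gamma x_t$, and $x_t\ne0$ because $\gamma$ acts freely on $\Omega$. Moving this path by a power of $\gamma$, we arrange $1\le|x_t|<\lambda$. The resulting paths project into $\Sigma\times\{t\}$. Their endpoints stay bounded and are at least $\lambda-1$ apart. As $t\to\infty$, they subconverge in $\Sp^3$ to a continuum in $\Lambda$ with more than one point, which is impossible. This proves the claim.

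Suppose that $\Gamma_E$ is infinite for some end. Being a discrete group of Euclidean isometries, it contains an element $\gamma$ of infinite order. The function $u$ descends to the flat manifold $\R^3/\langle\gamma\rangle$, which has at most quadratic volume growth and is therefore parabolic. So $u$ is constant, and completeness gives $\Omega=\R^3$. Lifting harmonic functions yields $h_d(M)\le h_d(\R^3)$.

Suppose finally that $\Gamma_E$ is finite for every end. For a given end we may then assume $\Gamma_E\subset O(3)$. The surface $\tilde\Sigma$ is compact, say $\tilde\Sigma\subset B_R$. Taking $Z=\tilde\Sigma$ above, we see that $p$ is the only limit point of $\tilde E$ in $\Lambda$. The connected set $\{|x|>R\}\setminus\Lambda$ meets $\tilde E$ and misses $\tilde\Sigma$, so it lies in $\tilde E$. Thus $\{|x|>R\}$ contains no point of $\Lambda$, and its complement in $\tilde E$ is compact. So every end is conformally Euclidean, and Theorem~\ref{thm:C} applies.
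\end{proof}

\section{Counterexamples in dimensions $n\ge5$}\label{sec:examples}

A superharmonic function can behave like $\varrho^{3-n}$ at distance $\varrho$ from a line. The square of this function fails to be locally integrable exactly when $n\ge5$. In these dimensions a thin tube can therefore have arbitrarily large conductance for the operator $\dv(u^2\nabla\,\cdot)$. Both parts of Theorem~\ref{thm:B} use such tubes. Without the sign condition on $\Delta u$, the Liouville property for these operators is known to fail; see Barlow \cite{B}.

\subsection{Infinitely many bounded harmonic functions}

Write $x=(z,t)\in\R^{n-1}\times\R$. Put $p_i=4ie_1\in\R^{n-1}$ and $L(t)=t^{2n+2}$, and define
\[
u(z,t)=1+\sum_{i=1}^\infty2^{-i}\int_1^\infty\tau^{-n}
\Bigl(|z-p_i|^2+(t-\tau)^2+e^{-4L(\tau)}\Bigr)^{\frac{2-n}2}\dd\tau .
\]
On a compact set the expression in parentheses has a positive lower bound independent of $i$ and $\tau$, so $u$ is smooth. Each integrand is strictly superharmonic, and $u\ge1$. Thus $g=u^{4/(n-2)}g_0$ is complete and $\Scal_g>0$. Its Dirichlet energy is $\mathcal E(\psi)=\int u^2|\nabla\psi|^2\dd x$.

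{\bf Step 1:} We show that averages of a function of finite energy converge along each tube. For $s\in[1,2]$, $\omega\in\Sp^{n-2}$ and $t\ge3$, let
\[
X_i(s,\omega,t)=(p_i+\varrho\,\omega,\ t),\qquad \varrho=e^{-sL(t)} .
\]
The map $X_i$ is injective, its Jacobian is $\varrho^{n-1}L(t)$, and $|\partial_tX_i|\le C$. Keeping only $\tau\in[t,t+\varrho]$ in the $i$-th integral, we find $u\circ X_i\ge c_it^{-n}\varrho^{3-n}$ with $c_i>0$. Because $n\ge5$,
\[
(u\circ X_i)^2\varrho^{n-1}L(t)\ge c_i^2\,t^2\varrho^{5-n}\ge c_i^2\,t^2 .
\]
Let $A_i(\psi,t)$ be the mean of $\psi\circ X_i(\cdot,\cdot,t)$ over $[1,2]\times\Sp^{n-2}$. For locally Lipschitz $\psi$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:tube}
|A_i(\psi,t)-A_i(\psi,T)|\le C_i\,T^{-1/2}\,\mathcal E(\psi)^{1/2},\qquad t\ge T\ge3 .
\end{equation}

{\bf Step 2:} We separate the tubes by functions of finite energy. Choose smooth $\zeta,\chi$ with values in $[0,1]$, such that $\zeta=0$ on $(-\infty,2]$, $\zeta=1$ on $[3,\infty)$, $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Put
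\[
f_l(z,t)=\zeta(t)\,\chi(t|z-p_l|).
\]
Then $A_i(f_l,t)=\delta_{il}$ for $t\ge3$. In the region $t\ge3$, the gradient of $f_l$ is at most $Ct$ and is supported where $1/t\le|z-p_l|\le2/t$. There $u\le C$. Indeed, the part $\tau\ge t/2$ of the $l$-th integral is at most $Ct^{1-n}t^{n-2}$, and in all other terms the distance from $(z,t)$ to $(p_i,\tau)$ is at least one. Therefore
\[
\mathcal E(f_l)\le C_l+C\int_3^\infty t^2\,t^{1-n}\dd t<\infty .
\]

{\bf Step 3:} Let $v_{l,j}$ be $g$-harmonic in $B_j$ and equal to $f_l$ outside $B_j$. Then $0\le v_{l,j}\le1$ and $\mathcal E(v_{l,j})\le\mathcal E(f_l)$. Along a subsequence, $v_{l,j}$ converges locally uniformly to a bounded $g$-harmonic function $v_l$. Apply \eqref{eq:tube} to $v_{l,j}$ with $t>j$, and let $j\to\infty$. This gives
\[
|A_i(v_l,T)-\delta_{il}|\le C_i\,T^{-1/2}\,\mathcal E(f_l)^{1/2}.
\]
Letting $T\to\infty$ shows that $v_1,v_2,\dots$ are linearly independent. This proves Theorem~\ref{thm:B}(1).\qed

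\subsection{Examples with quadratic curvature decay}

Fix distinct points $\omega_0,\dots,\omega_N\in\Sp^{n-1}$. Let $b_{i,\varepsilon}\ge0$ be smooth functions of integral one, supported within distance $\varepsilon$ of $\omega_i$. Let $\psi_\varepsilon>0$ solve
\[
(-\Delta_{\Sp^{n-1}}+n-3)\psi_\varepsilon=\sum_{i=0}^Nb_{i,\varepsilon}.
\]
The Green function of this operator is comparable to $\operatorname{dist}^{3-n}$, which is not square integrable on $\Sp^{n-1}$ when $n\ge5$. Fix cutoff functions $\chi_i$ with disjoint supports and $\chi_i=1$ near $\omega_i$. As $\varepsilon\to0$, the integrals $\int\psi_\varepsilon^2|\nabla\chi_i|^2$ stay bounded, while $\int\psi_\varepsilon^2\chi_i^2\to\infty$ by Fatou's lemma. By the min--max principle, the first $N$ positive eigenvalues $\lambda_1,\dots,\lambda_N$ of
\[
-\dv_{\Sp^{n-1}}(\psi_\varepsilon^2\nabla Y)=\lambda\psi_\varepsilon^2Y
\]
tend to zero. Let $Y_1,\dots,Y_N$ be corresponding orthogonal eigenfunctions, and define $\sigma_j>0$ by $\sigma_j(\sigma_j+n-4)=\lambda_j$. Put $a=(n-4)/(n-2)$, and fix $\varepsilon$ so small that $\sigma_j\le ad$ for all $j$.

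The function $v=|x|^{-1}\psi_\varepsilon(x/|x|)$ is superharmonic on $\R^n\setminus\{0\}$. Let $u=\Theta(v)$, where $\Theta$ is smooth, concave and nondecreasing, is the identity on $[0,1]$, and is constant on $[2,\infty)$. Then $u$ is smooth, positive and superharmonic on $\R^n$, and it equals $v$ near infinity.

Near infinity, the map $x\mapsto|x|^{a-1}x$ is bi-Lipschitz from $g=u^{4/(n-2)}g_0$ to $g_0$. It extends to a radial diffeomorphism of $\R^n$. So $g$ is complete and bi-Lipschitz equivalent to Euclidean space, and $r(x)$ is comparable to $|x|^a$ for large $|x|$. Dilations are homotheties of $g$ near infinity, so the curvature is $O(r^{-2})$.

By separation of variables, $|x|^{\sigma_j}Y_j(x/|x|)$ is $g$-harmonic near infinity. Its flux is zero, since $\int\psi_\varepsilon^2Y_j=0$. Extend it smoothly to $\R^n$ and subtract the bounded function given by Lemma~\ref{lem:poisson}. We obtain $N$ elements of $\HH_d(\R^n,g)$ that are linearly independent modulo bounded functions. Together with the constants they give $h_d(\R^n,g)\ge N+1$. This proves Theorem~\ref{thm:B}(2).\qed

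\end{document}
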